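\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[No red $\ell_3$ and no blue $\ell_{16}$]{A colouring of the plane with no red $\ell_3$\\ and no blue $\ell_{16}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell_m$ denote $m$ collinear points with consecutive distances $1$. F\"uhrer and T\'oth coloured $\E^n$ red and blue with no red $\ell_3$ and no blue $\ell_{1177}$. Currier, Moore and Yip reduced $1177$ to $20$, which has remained the best bound even in the plane. We give an explicit periodic colouring of the plane with no red $\ell_3$ and no blue $\ell_{16}$. The colouring is not spherical, and the proof needs no computer.
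\end{abstract}

\maketitle

\section{Introduction}

Write $\E^n\to(A,B)$ if every red/blue colouring of $\E^n$ contains a red congruent copy of $A$ or a blue congruent copy of $B$. Following F\"uhrer and T\'oth \cite{FT}, let $m_3$ be the largest $m$ such that $\E^n\to(\ell_3,\ell_m)$ for every $n\ge2$. Equivalently, $m_3$ is the largest $m$ such that $\E^2\to(\ell_3,\ell_m)$.

\subsection*{Previous results}
Conlon and Wu \cite{CW} proved that $\E^n\not\to(\ell_3,\ell_m)$ for all $n$ when $m=10^{50}$. The main theorem of \cite{FT} gives $m=1177$, and Currier, Moore and Yip \cite{CMY} obtained $m=20$ with a computer verification. Leung and Yip \cite{LY} recently treated blue progressions of spacing $\alpha$. They proved $\E^n\not\to(\ell_3,\alpha\ell_{22})$ for all $\alpha>0$ and $\E^n\not\to(\ell_3,\alpha\ell_{17})$ for all but finitely many $\alpha$, but for $\alpha=1$ their bound is still $20$. All these results use spherical colourings, in which the colour of $x$ depends only on $|x|$, an idea going back to Erd\H os et al.\ \cite{EGMRSS}.

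In the other direction, $\E^2\to(\ell_3,\ell_3)$ by \cite{CMY3}, and Hoff, Hu and Liu \cite{HHL} proved $\E^3\to(\ell_3,\ell_4)$, $\E^4\to(\ell_3,\ell_5)$ and $\E^7\to(\ell_3,\ell_6)$. Their paper, from November 2026, records that in the plane all the cases $4\le m\le19$ are open.

\subsection*{The new result}
We settle the cases $m=16,17,18,19$.

\begin{theorem}\label{main}
There is a periodic red/blue colouring of $\E^2$ with no red copy of $\ell_3$ and no blue copy of $\ell_{16}$. Thus $\E^2\not\to(\ell_3,\ell_{16})$ and $m_3\le15$.
\end{theorem}

The best previous bound was $m_3\le19$. Our improvement is for the plane only. The theorems of \cite{FT} and \cite{CMY} hold in every dimension, and for $n\ge3$ we do not improve the value $20$.

Our red set is a union of blocks of diameter less than $2$, with points of different blocks more than $1$ apart. Periodic unions of separated cells are a standard way to avoid a red $\ell_2$; see \cite{CF,CMXZ}. The difficulty is to leave no long straight passage between the blocks. We put the blocks at the vertices and the hexagon centres of the Archimedean tiling $3.4.6.4$. Up to symmetry, a blue progression must then run along one particular channel (Section~\ref{channel}), and we show that this channel cannot hold sixteen points (Sections~\ref{gates} and~\ref{end}).

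\section{The colouring}

Angles are in degrees, $e_\theta=(\cos\theta,\sin\theta)$, and $B(z,\rho)$ is the open disc with centre $z$ and radius $\rho$. Put
\[
s=\tfrac{11}{4},\qquad a=(1+\sqrt3)s=7.5131\ldots,\qquad
\Lambda=\Z\,ae_{30}+\Z\,ae_{90}.
\]
Let $T$ be the open trapezoid
\[
T=\left\{x:\ \tfrac74<\ip{x}{e_0}<\tfrac{27}{10},\quad
\ip{x}{e_{60}}>\tfrac12,\quad \ip{x}{e_{-60}}>\tfrac12\right\}.
\]
Let $K_0=B(se_0,\frac78)\cup T$, and let $K_j$ be $K_0$ rotated about the origin through $60j$ degrees. The \emph{blocks} are the translates by $\Lambda$ of the seven sets
\[
B(0,\tfrac34),\ K_0,\ K_1,\ \dots,\ K_5 .
\]
Colour a point red if it lies in a block, and blue otherwise. The colouring is invariant under translation by $\Lambda$, rotation through $60^\circ$ about the origin, and reflection in the horizontal axis.

\begin{lemma}\label{red}
There is no red copy of $\ell_3$.
\end{lemma}

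\begin{proof}
The vertices of $T$ are $(\frac74,\pm\frac{\sqrt3}{4})$ and $(\frac{27}{10},\pm\frac{17}{10\sqrt3})$. So $T$ has diameter $\frac{17}{5\sqrt3}<1.97$ and lies within distance $\frac{\sqrt{19}}4$ of $se_0$. Since $\frac{\sqrt{19}}4+\frac78<1.97$, every block has diameter less than $2$.

Next, points in different blocks are more than $1$ apart. This follows from three observations.
\begin{itemize}
\item The Voronoi cell of $0$ in $\Lambda$ is the hexagon given by $\ip{x}{e_{30+60j}}\le a/2$ for all $j$. Every point of the seven sets above lies in this hexagon, at distance more than $\frac12$ from its boundary. Indeed $\frac{\sqrt3}2s+\frac78=\frac a2-\frac12$, while $T\subset B(0,3)$ and $3<\frac a2-\frac12$.
\item Every $x\in K_0$ satisfies $\ip{x}{e_{\pm60}}>\frac12$, because $\frac s2-\frac78=\frac12$. So $x$ lies in the sector between $e_{-30}$ and $e_{30}$, at distance more than $\frac12$ from its boundary. The six rotated sectors have disjoint interiors.
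\item Every $x\in K_j$ has $|x|>\frac74$, so it is more than $1$ away from every point of $B(0,\frac34)$.
\end{itemize}
A red $\ell_3$ would therefore lie in one block. This is impossible, since its ends are at distance $2$.
\end{proof}

\section{A blue progression lies in a channel}\label{channel}

Suppose from now on, for a contradiction, that $u$ is a unit vector and that the points $x_k=x_0+ku$ are blue for $k=0,\dots,15$. We use the notation $x_k$ for all $k\in\Z$. By the symmetries of the colouring we may assume that
\[
u=e_\varphi,\qquad 0^\circ\le\varphi\le30^\circ .
\]
Put $u^\perp=e_{\varphi+90}$, and take coordinates along and across the progression:
\[
\tau(z)=\ip{z-x_0}{u},\qquad \sigma(z)=\ip{z-x_0}{u^\perp}.
\]
Thus $\tau(x_k)=k$ and $\sigma(x_k)=0$.

Call the points of $\Lambda$ \emph{inner centres} and the points of $\Lambda+se_{60j}$ \emph{outer centres}. Each centre $z$ is the centre of a red disc, of radius $\rho_z=\frac34$ or $\rho_z=\frac78$ respectively. A centre $z$ is \emph{active} if
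\[
-\tfrac12\le\tau(z)\le\tfrac{31}2 .
\]
Let $\|t\|$ be the distance from $t$ to the nearest integer, and put $d(z)=\|\tau(z)\|$. If $z$ is active, then $|\tau(z)-k|=d(z)$ for some $k\in\{0,\dots,15\}$. As $x_k$ is blue,
\begin{equation}\label{disc}
|\sigma(z)|\ge\sqrt{\rho_z^2-d(z)^2}.
\end{equation}
In particular, an active inner centre has $|\sigma(z)|\ge\sqrt5/4>0.559$, and an active outer centre has
\[
|\sigma(z)|\ge h:=\sqrt{33}/8=0.7180\ldots
\]
The pairwise distances of three points on a circle of length $1$ add up to at most $1$. Hence any two centres satisfy
\begin{equation}\label{phase}
d(z)+d(z')\le1-\|\tau(z')-\tau(z)\|.
\end{equation}

The vectors
\[
v=ae_{30},\qquad w=3ae_{30}-ae_{90}
\]
form a basis of $\Lambda$, and $\det(w,v)>0$. Let $\Gamma_0$ be the two-way infinite polygonal path with period $w$ and consecutive vertices
\[
se_{180},\ \ 0,\ \ se_0,\ \ v+se_{240},\ \ v+se_{300},\ \
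w-v+se_{120},\ \ w-v+se_{60},\ \ w+se_{180}.
\]
All its vertices are centres, and $-\Gamma_0=\Gamma_0$. The seven steps in one period are
\begin{equation}\label{steps}
se_0,\quad se_0,\quad se_{30},\quad se_0,\quad \sqrt2\,se_{15},\quad se_0,\quad se_{30}.
\end{equation}
For $j\in\Z$ put $\Gamma_j=\Gamma_0+jv$.

\begin{lemma}\label{walls}
There is an integer $j$ such that $\sigma<0$ at all active vertices of $\Gamma_j$ and $\sigma>0$ at all active vertices of $\Gamma_{j+1}$.
\end{lemma}

\begin{proof}
Each step in \eqref{steps} increases $\tau$ by an amount between $2$ and $4$. So the active vertices of each $\Gamma_j$ form a nonempty run of consecutive vertices. We first show that $\sigma$ has constant sign on this run.

Suppose that $z,z'$ are consecutive active vertices at which $\sigma$ has opposite signs. Since $\sqrt2\sin15^\circ<\sin30^\circ=\frac12$, the list \eqref{steps} gives
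\begin{equation}\label{cross}
|\sigma(z)|+|\sigma(z')|=|\sigma(z')-\sigma(z)|\le s/2=1.375 .
\end{equation}
As $2h>1.43$, one of the two vertices is an inner centre. The other is then an outer centre, and the step between them is $se_0$. Therefore $s\sin\varphi\ge h+\sqrt5/4>1.27$, and so
\[
2.38<s\cos30^\circ\le s\cos\varphi<\sqrt{s^2-1.27^2}<2.44 .
\]
By \eqref{phase}, $d(z)+d(z')\le0.62$. For $\rho\in\{\frac34,\frac78\}$ and $0\le d\le\frac12$ we have $\sqrt{\rho^2-d^2}\ge\rho-0.39d$; by concavity it suffices to check this at $d=0$ and $d=\frac12$. Now \eqref{disc} gives
\[
|\sigma(z)|+|\sigma(z')|\ge\tfrac34+\tfrac78-0.39\cdot0.62>1.38,
\]
contradicting \eqref{cross}.

A vertex $z$ of $\Gamma_j$ has the form $jv+iw+O(1)$ with $i\in\Z$. If it is active, then $j\ip vu+i\ip wu=O(1)$, and hence
\[
\sigma(z)=j\,\frac{\det(w,v)}{\ip wu}+O(1).
\]
The coefficient of $j$ is positive. So the sign attached to $\Gamma_j$ is negative as $j\to-\infty$ and positive as $j\to+\infty$, and the lemma follows.
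\end{proof}

After translating the progression by a multiple of $v$, we may assume that
\begin{equation}\label{normal}
\sigma<0\text{ at the active vertices of }\Gamma_0,\qquad
\sigma>0\text{ at the active vertices of }\Gamma_1 .
\end{equation}
The following two operations give a new blue progression with the same direction $u$ that again satisfies \eqref{normal}.
\begin{itemize}
\item Translation by a multiple of $w$.
\item \emph{Reversal} by a half-turn $\iota(x)=v+iw-x$, where $i\in\Z$. The new progression is $x'_k=\iota(x_{15-k})$. The map $\iota$ preserves the colouring and exchanges $\Gamma_0$ and $\Gamma_1$, and the new coordinates satisfy $\tau'(\iota z)=15-\tau(z)$ and $\sigma'(\iota z)=-\sigma(z)$.
\end{itemize}

\section{The narrow places of the channel}\label{gates}

Define outer centres $z_i$, for $i\in\Z$, by
\[
z_1=se_{180},\quad z_2=se_{60},\quad z_3=v+se_{240},\quad z_4=v+se_0,
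\qquad z_{i+4}=z_i+w .
\]
Then $z_i$ is a vertex of $\Gamma_0$ for odd $i$ and of $\Gamma_1$ for even $i$. So an active $z_i$ has $\sigma(z_i)\le-h$ if $i$ is odd, and $\sigma(z_i)\ge h$ if $i$ is even. With $D=\sqrt3\,s=4.7631\ldots$, we have
\begin{equation}\label{diffs}
z_1-z_0=ae_0,\qquad z_2-z_1=z_4-z_3=De_{30},\qquad z_3-z_2=\sqrt2\,se_{-15}.
\end{equation}
In particular, $\tau(z_i)$ is strictly increasing in $i$.

We shall use the linear forms $X(x)=\ip x{e_{60}}$ and $Z(x)=\ip x{e_{120}}$, for which $X(x)-Z(x)=\ip x{e_0}$. The block $K_1$ around $z_2$ contains the red trapezoid
\begin{equation}\label{trap}
T_1=\left\{\tfrac74<X<\tfrac{27}{10},\quad Z>\tfrac12,\quad X-Z>\tfrac12\right\}.
\end{equation}
Put $\psi=30^\circ-\varphi$ and $\chi=30^\circ+\varphi$. Then
\begin{equation}\label{XZ}
X(u)=\sin\chi,\quad X(u^\perp)=\cos\chi,\quad
Z(u)=-\sin\psi,\quad Z(u^\perp)=\cos\psi .
\end{equation}
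Since $\psi+\chi=60^\circ$, every vector $\xi$ satisfies
\begin{align}
\tfrac{\sqrt3}2\ip\xi u&=X(\xi)\cos\psi-Z(\xi)\cos\chi,\label{along}\\
\tfrac{\sqrt3}2\ip\xi{u^\perp}&=X(\xi)\sin\psi+Z(\xi)\sin\chi.\label{across}
\end{align}

\begin{lemma}\label{pairs}
\leavevmode
\begin{enumerate}
\item[(a)] If $z_0$ and $z_1$ are active, then $\varphi>11^\circ$, and so $\sin\psi<\frac13$.
\item[(b)] If $z_1$ and $z_2$ are active, or $z_3$ and $z_4$ are active, then $\sin\psi>\frac13$.
\item[(c)] If $z_2$ and $z_3$ are active, then $\sin\psi\le\frac13$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $a\sin\varphi=\sigma(z_0)-\sigma(z_1)\ge2h$. So $\sin\varphi>0.191>\sin11^\circ$. Also $\sin19^\circ<\frac13$.

\medskip
(b) Call the two centres $z,z'$, so that $z'-z=De_{30}$. Then
\[
D\sin\psi=|\sigma(z)|+|\sigma(z')|\ge2h .
\]
Suppose that $\sin\psi\le\frac13$. Then $\tau(z')-\tau(z)=D\cos\psi$ satisfies
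\[
4.49<\tfrac{\sqrt8}{3}D\le D\cos\psi\le\sqrt{D^2-4h^2}<4.55 .
\]
By \eqref{phase}, $d(z)+d(z')\le0.55$. The function $f(d)=\sqrt{49/64-d^2}$ is concave and decreasing on $[0,\frac12]$. So on the polygon $0\le d,d'\le\frac12$, $d+d'\le0.55$, the sum $f(d)+f(d')$ attains its minimum at the vertex $(0.5,0.05)$. By \eqref{disc},
\[
D\sin\psi\ge f(0.5)+f(0.05)>0.718+0.873=1.591 .
\]
But $D/3<1.588$, a contradiction.

\medskip
(c) Suppose that $\sin\psi>\frac13$. Then $\varphi<11^\circ$ and $\chi<41^\circ$. The sequence $Z(x_k)$, $k\in\Z$, decreases by $\sin\psi$ at each step, so at most three of its terms lie in $[-\frac12,\frac12]$. Let $p$ be the last integer with $Z(x_p)>\frac12$, and let $q$ be the first with $Z(x_q)<-\frac12$. Then $q-p\le4$.

Let $M=v/2$, the midpoint of $z_2$ and $z_3$. It has $Z(M)=0$ and $X(M)=\frac{\sqrt3}4a>3.253$. The half-turn $x\mapsto v-x$ exchanges $z_2$ and $z_3$ and changes the sign of $Z$. Reversal by it exchanges the two numbers $\tau(M)-p$ and $q-\tau(M)$, whose sum is at most $4$. So we may assume that
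\begin{equation}\label{p}
p\ge\tau(M)-2 .
\end{equation}
We show that $x_p\in T_1$ and that $0\le p\le15$. Write $X_p=X(x_p)$ and $Z_p=Z(x_p)$. By the choice of $p$,
\[
\tfrac12<Z_p\le\tfrac12+\sin\psi\le1 .
\]

Apply \eqref{along} to $x_p-M$ and use \eqref{p}. This gives
\[
\bigl(X_p-X(M)\bigr)\cos\psi\ \ge\ -\sqrt3+\tfrac12\cos\chi\ \ge\ -\tfrac32\cos\psi .
\]
The last inequality holds because $\frac32\cos\psi+\frac12\cos(60^\circ-\psi)$ is concave on $[0^\circ,30^\circ]$ and takes the values $\frac74$ and $\sqrt3$ at the endpoints. Hence $X_p\ge X(M)-\frac32>\frac74$, and $X_p-Z_p>\frac34$.

Next apply \eqref{across} to $x_p-z_2$. We have $X(z_2)=\frac{11}4$, $Z(z_2)=\frac{11}8$ and $\sigma(z_2)\ge h$, so
\[
\left(X_p-\tfrac{11}4\right)\sin\psi
\le-\tfrac{\sqrt3}2h+\left(\tfrac{11}8-Z_p\right)\sin\chi
<-0.621+\tfrac78\sin41^\circ<-0.04 .
\]
As $0<\sin\psi\le\frac12$, it follows that $X_p<2.67$. By \eqref{trap}, $x_p\in T_1$.

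Finally, \eqref{diffs} gives
\[
\tau(M)-\tau(z_2)=\tau(z_3)-\tau(M)=\tfrac{s}{\sqrt2}\cos(\varphi+15^\circ)
>\tfrac s{\sqrt2}\cos26^\circ>\tfrac32 .
\]
Since $z_2$ and $z_3$ are active, $1<\tau(M)<14$. So $p>-1$ by \eqref{p}. Also $p<\tau(M)$ by \eqref{along}, because $X_p<X(M)$ and $Z_p>Z(M)$. Thus the red point $x_p$ is one of $x_0,\dots,x_{15}$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{end}

By translation, Lemma~\ref{pairs} remains true when all indices are shifted by a multiple of $4$. Any three consecutive points $z_i$ contain one pair as in (b) and one pair as in (a) or (c), and the conclusions are incompatible. Hence \emph{no three consecutive $z_i$ are active}.

\subsection*{Step 1: the position of the progression}
Let $i$ be the largest index with $\tau(z_i)<-\frac12$. Then $\tau(z_{i+3})>\frac{31}2$, so $|z_{i+3}-z_i|>16$. By \eqref{diffs},
\[
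|z_{i+3}-z_i|=
\begin{cases}
s\sqrt{16+9\sqrt3}=15.45\ldots&\text{if } i\equiv0,2\pmod4,\\
s\sqrt{14+4\sqrt3}=12.58\ldots&\text{if } i\equiv1\pmod4,\\
s\sqrt{22+8\sqrt3}=16.46\ldots&\text{if } i\equiv3\pmod4.
\end{cases}
\]
So $i\equiv3\pmod 4$, and after a translation we may take $i=-1$. Then
\begin{equation}\label{window}
-1<\tau(z_{-1})<-\tfrac12,\qquad \tfrac{31}2<\tau(z_2)<16,\qquad
\tau(z_2)-\tau(z_{-1})<16.47 .
\end{equation}
We have $z_{-1}+z_2=z_0+z_1=v-w$. Reversal by $x\mapsto v-w-x$ preserves \eqref{window}, so we may also assume that
\begin{equation}\label{half}
\tau(z_{-1})+\tau(z_2)=\tau(z_0)+\tau(z_1)\le15 .
\end{equation}

\subsection*{Step 2: its direction}
The outer centre $y=z_2-se_0=se_{120}$ is a vertex of $\Gamma_1$. The outer centre $y'=z_{-1}+se_0=v-w+se_{300}$ is a vertex of $\Gamma_0$. By \eqref{window} and \eqref{diffs}, all of $y,y',z_0,z_1$ are active. Lemma~\ref{pairs}(a) gives $\varphi>11^\circ$. Since $y-y'=s(2+\sqrt3,\sqrt3)$, we also have
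\[
2h\le\sigma(y)-\sigma(y')=s\bigl(\sqrt3\cos\varphi-(2+\sqrt3)\sin\varphi\bigr).
\]
The right side decreases with $\varphi$, and at $\varphi=18^\circ$ it is less than $1.36<2h$. Therefore
\begin{equation}\label{angles}
11^\circ<\varphi<18^\circ,\qquad 12^\circ<\psi<19^\circ,\qquad 41^\circ<\chi<48^\circ .
\end{equation}

\subsection*{Step 3: its last point is red}
We check the four inequalities of \eqref{trap} for $x_{15}$. First write
\[
x_{15}=z_2-bu-cu^\perp,\qquad b=\tau(z_2)-15,\quad c=\sigma(z_2).
\]
By \eqref{window} and \eqref{half}, $\frac12<b<0.74$. Moreover
\[
c=\sigma(y)-s\sin\varphi>h-s\sin18^\circ>-0.14 .
\]
As $x_{15}$ is blue, $b^2+c^2\ge(\frac78)^2>0.74^2+0.14^2$. This forces $c>0$. Consequently
\begin{align*}
X(x_{15})&=\tfrac{11}4-b\sin\chi-c\cos\chi<\tfrac52<\tfrac{27}{10},\\
X(x_{15})-Z(x_{15})&=\tfrac{11}8-b\cos\varphi+c\sin\varphi>\tfrac{11}8-0.74>\tfrac12 .
\end{align*}

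For the other two inequalities write
\[
x_{15}=z_1+Lu+Hu^\perp,\qquad L=15-\tau(z_1),\quad H=-\sigma(z_1)>0 .
\]
We have $\tau(z_1)-\tau(z_0)=a\cos\varphi$. So \eqref{half} and \eqref{angles} give
\[
L\ge\tfrac{15}2-\tfrac a2\cos11^\circ>3.81 .
\]
Also $L=D\cos\psi-b<D\cos12^\circ-\frac12<4.16$. Hence $d(z_1)=\|L\|<0.19$, and \eqref{disc} gives
\[
H\ge\sqrt{49/64-0.19^2}>0.85 .
\]
Now $X(z_1)=-\frac{11}8$ and $Z(z_1)=\frac{11}8$. The function $3.81\sin\chi+0.85\cos\chi$ increases on $[41^\circ,48^\circ]$. So \eqref{XZ} and \eqref{angles} give
\begin{align*}
X(x_{15})&=-\tfrac{11}8+L\sin\chi+H\cos\chi
>-\tfrac{11}8+3.81\sin41^\circ+0.85\cos41^\circ>1.76>\tfrac74,\\
Z(x_{15})&=\tfrac{11}8-L\sin\psi+H\cos\psi
>\tfrac{11}8-4.16\sin19^\circ+0.85\cos19^\circ>0.8>\tfrac12 .
\end{align*}
Thus $x_{15}\in T_1$ is red, a contradiction. So there is no blue $\ell_{16}$. Together with Lemma~\ref{red}, this proves Theorem~\ref{main}. \qed

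\end{document}
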